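\documentclass[aps,pre,preprint]{revtex4}
\usepackage{amssymb,amsmath}
\begin{document}
\title{Exact scaling laws for modular synchronization in complex networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove how phase locking and global order depend on the size $N$ for
the nonlinear, degree-normalized Kuramoto model on two types of modular
networks, which Oh {\it et al.} distinguished numerically. For bounded
frequencies and decentralized inter-modular links, a coupling $K$ of
order $1+\ln\ln N/\ln k_{\min}$, where $k_{\min}$ is the smallest
degree, gives a stable locked state with order parameter
${\cal M}=1-O(K^{-2})$. On the centralized hierarchy of Ravasz and
Barab\'asi, locking sets in at $K\sim(\ln N)^{0.139}$, and
${\cal M}=N^{-0.343/K^2}+o(1)$ on the stable branch that continues the
in-phase state. Both constants are obtained exactly. There is thus a
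window in which all oscillators are locked, yet ${\cal M}\to0$. For
Gaussian frequencies the same laws for ${\cal M}$ hold above the
locking scale $\sqrt{\ln N}$. The hierarchy has spectral dimension
$14.4$, so a spectral dimension above four does not ensure bounded
phase fluctuations.
\end{abstract}
\maketitle

Networks in biology, technology and society are often both scale-free
and modular~\cite{rb}. Whether oscillators on such a network act in
unison depends on how the modules are wired together. This was observed
by Oh, Rho, Hong and Kahng~\cite{oh} in simulations of up to 15625
vertices. In a community model, where the inter-modular links are
spread out, they found a transition at a size-independent coupling. In
the hierarchy of Ref.~\cite{rb}, where these links converge on hubs,
the modules settled at different phases and no transition point could
be located. Modular systems have since been studied by mean-field
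theory~\cite{skardal}, by simulation~\cite{villegas}, and, with noise,
in a hierarchical mean-field limit~\cite{garl}. A linearized theory
relates order to the spectral dimension~\cite{hong,millan,sarkar}.
Rigorous results for random frequencies concern mainly graph
limits~\cite{chiba,bram}, lattices~\cite{sm} and trees~\cite{dekker},
while recent work on sparse expanders treats identical
oscillators~\cite{abdalla,carvallo}. To our knowledge, the distinction
found in Ref.~\cite{oh} has not been derived, and the law behind the
anomaly of the hierarchy is unknown. In this Letter, we prove the
distinction for phase-locked states and obtain that law.

The dynamics is that of Ref.~\cite{oh},
\begin{equation}
\dot\phi_i=\omega_i-\frac{K}{k_i}\sum_{j\sim i}\sin(\phi_i-\phi_j),
\end{equation}
where $k_i$ is the degree. The frequencies $\omega_i=\Phi(\xi_i)$ have
unit variance, the $\xi_i$ are independent standard Gaussians, and
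$\Phi$ is odd and Lipschitz. We treat the {\it Gaussian} case
$\Phi(\xi)=\xi$ and the case of {\it bounded} $\Phi$, which includes
the uniform distribution. Put $V=\sum_ik_i$ and $\pi_i=k_i/V$. A locked
state $\phi_i=\theta_i+\Omega t$ satisfies
\begin{equation}
K\sum_{j\sim i}\sin(\theta_i-\theta_j)=k_i(\omega_i-\Omega),\qquad
\Omega=\sum_i\pi_i\omega_i, \label{lock}
\end{equation}
and has order parameter ${\cal M}=|N^{-1}\sum_je^{i\theta_j}|$. It is
{\it cohesive}~\cite{dorfler} if linked oscillators differ by less than
$\pi/2$. It is then linearly stable up to a common rotation, since its
Jacobian is minus a weighted Laplacian. Below, $c$ and $C$ are positive
constants independent of $N$ and $K$, which may change from line to
line. ``With high probability'' (w.h.p.) means with probability tending
to one as $N\to\infty$.

We consider two types of networks. A {\it decentralized network} has a
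fixed number of modules. Vertex $i$ has $k_i\le N$ stubs, each labeled
by a target module. At least three of them, and at least a fraction
$1/\ln N$, are internal to its own module. The stubs leading from
module $a$ to module $b$ form a class, which is matched uniformly at
random with the class from $b$ to $a$ (with itself if $a=b$). Loops and
multiple links are kept. For a fixed $\epsilon>0$, we require that each
module hold at least $\epsilon V$ stubs, and that no vertex own more
than a fraction $N^{-\epsilon}$ of any class. Finally, the pairs of
modules joined by at least $m_e$ links must connect all modules, where
\begin{equation}
m_e\ge(\ln N)^2\Big(\sum_ik_i^2\Big)^{1/2}. \label{me}
\end{equation}
For a single module we set $m_e=V$. The community model of
Ref.~\cite{oh} is of this type once the links inside each module are
reshuffled at fixed degrees. So is the fully reshuffled hierarchy.

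The {\it hierarchy} has as vertices the $N=5^n$ words $x_n\cdots x_1$
with digits $0,\dots,4$. Words that differ only in $x_1$ are linked.
For each $l\ge2$, a word whose last $l$ digits are nonzero is also
linked to the word obtained by setting them to zero. The {\it level} of
a word is its number of final zeros. A word of level $l\ge1$ is a
{\it hub}, of degree $4(4^l-1)/3$. A word ending in exactly $j\ge1$
nonzero digits is a {\it leaf}, of degree $j+3$. The root is
$o=0\cdots0$.

Our results involve the exponent $\alpha=1-\ln4/\ln5\approx0.139$ and
the scales
\begin{equation}
\begin{array}{lll}
K_D=1+\ln\ln N/\ln k_{\min},\quad&K_H=(\ln N)^{\alpha}\quad&
\mbox{(bounded)},\\
K_D=\sqrt{\ln N},&K_H=\sqrt{\ln N}&\mbox{(Gaussian)}.
\end{array}
\end{equation}

(I) {\it On a decentralized network there is w.h.p., for all
$K\ge CK_D$, a locked state with all phases in an arc shorter than
$\pi/2$. It attracts the in-phase initial condition, and
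$K^2(1-{\cal M})$ is bounded in probability. If the frequencies are
Gaussian or the degrees are bounded, there is w.h.p. no such state for
$K\le cK_D$.}

(II) {\it On the hierarchy there is w.h.p. no locked state for
$K\le cK_H$, and exactly one cohesive state, up to rotation, for every
$K\ge CK_H$.}

(III) {\it Along any sequence $K=K(N)\ge CK_H$, this cohesive state
satisfies
\begin{equation}
{\cal M}-\exp\Big(-\frac{\sigma^2n}{2K^2}\Big)\to0 \label{law}
\end{equation}
in probability. If $K^2/n\to\infty$, then also
$K^2(1-{\cal M})/n\to\sigma^2/2$ in probability. Here}
\begin{gather}
\sigma^2=\frac{16}{55}\Big[\frac{263}{225}+\sum_{t\ge0}
\Big(\frac45\Big)^t\Big(\frac{488}{1125}b_t+\frac{16}{15}b_t^2
+\frac15a_t^2\Big)\Big]\approx1.105, \label{sigma}\\
a_t=\sum_{j=0}^t\frac{4^{j-t}}{(j+1)(j+2)},\qquad
b_t=a_t+\frac1{t+2}.\nonumber
\end{gather}

Since $\sigma^2/(2\ln5)\approx0.343$, Eq.~(\ref{law}) is the law quoted
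in the abstract. For bounded frequencies and
$(\ln N)^\alpha\ll K\ll\sqrt{\ln N}$, both networks are fully locked,
but ${\cal M}\to1$ on the first and ${\cal M}\to0$ on the second. This
holds even if their degree sequences are identical. On the hierarchy
the whole rise of ${\cal M}$ from 0 to 1 is a function of
$K/\sqrt{\ln N}$. On a decentralized network a size-independent
coupling suffices once $k_{\min}$ exceeds any positive power of
$\ln N$. For Gaussian frequencies and $K=y\sqrt{\ln N}$ with $y\ge C$,
the two limits are $1$ and $e^{-0.343/y^2}$.

To prove these statements, we first make Eq.~(\ref{lock}) convex. Fix a
small $\delta\le\pi/3$, and let $s$ equal the sine on
$[-\delta,\delta]$ and continue along its tangents outside. Then
$1/2\le\cos\delta\le s'\le1$ and $|s(x)-x|\le|x|^3$. With $s$ in place
of the sine, Eq.~(\ref{lock}) describes the minimum of a function that
is strongly convex modulo constants. Its solution, called $\theta$ from
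now on, is unique up to a constant, and is odd and continuously
differentiable in $\omega/K$. It is a true cohesive state whenever all
link differences satisfy $|\Delta_e|\le\delta$. Differentiation gives
\begin{equation}
K\sum_{j\sim i}w_{ij}(d\theta_i-d\theta_j)=k_i(d\omega_i-d\Omega),
\qquad w_e=s'(\Delta_e). \label{lin}
\end{equation}
This is a resistor network, whose response we shall bound for {\it all}
conductances in $[\cos\delta,1]$. The combination of such bounds with
concentration of measure is borrowed from convex interface
models~\cite{dario}.

Call a vector $\rho$ {\it $A$-spread} if
\begin{equation}
\|\rho\|_2\le C,\qquad \rho=\rho'+\rho'',\qquad\|\rho'\|_1\le CA,\qquad
\|\rho''\|_2\le CA/\sqrt{\ln N}.
\end{equation}
Let $F(\omega)$ be odd, with an $A$-spread gradient everywhere. Then
$|F(\omega)-F(\tilde\omega)|\le C\|\xi-\tilde\xi\|_2$. In the bounded
case this difference is also at most
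$CA+CA\|\xi-\tilde\xi\|_2/\sqrt{\ln N}$. By Gaussian
isoperimetry~\cite{ledoux}, a set of measure at least $1/2$ lies within
distance $t$ of $\xi$ with probability at least $1-e^{-t^2/2}$. We
apply this to $\{F\le0\}$ and $\{F\ge0\}$. Every moment of $F$ is then
bounded, and with probability at least $1-N^{-9}$,
\begin{equation}
|F|\le C\sqrt{\ln N}\quad\mbox{(Gaussian)},\qquad
|F|\le CA\quad\mbox{(bounded)}. \label{conc}
\end{equation}
We shall take $F/K$ to be one of at most $N^2$ phase differences. Their
derivatives in $1/K$ equal $\nabla F\cdot\omega$, which is w.h.p. at
most $CN$ in modulus. A union bound over a grid of spacing $N^{-2}$ in
$1/K$ therefore bounds them, up to $C/N$, for all $K\ge1$ at once.

We begin with the decentralized network. Fix $\sum_i\pi_i\theta_i=0$.
Consider a walker who picks a stub at unit rate and crosses it with
probability $w_e$, and let $p_t(i,u)$ be its transition probability. By
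Eq.~(\ref{lin}),
\begin{equation}
K\frac{\partial\theta_i}{\partial\omega_u}
=\int_0^\infty[p_t(i,u)-\pi_u]\,dt. \label{occ}
\end{equation}
We show that w.h.p. this vector is $A$-spread for all $i$ and $w$, with
$A=1+\ln\ln N/\ln k_{\min}$.

Long times are controlled by expansion, which follows from a standard
count~\cite{gms}. Let a module have $V_0$ internal stubs, and let $H$
be the binary entropy. Since each vertex has at least three of them, at
most $e^{V_0H(v/V_0)/3}$ vertex sets own $v\le V_0/2$. Suppose that at
most $\gamma v$ of these stubs leave the set. They can be chosen in at
most $e^{vH(\gamma)}$ ways, and the other $v'$ pair among themselves
with probability
$\binom{V_0/2}{v'/2}/\binom{V_0}{v'}\le\binom{V_0}{v'}^{-1/2}$. For
small $\gamma$ the expected number of such sets is at most
$\sum_vCv\,e^{-V_0H(v/V_0)/7}\to0$. Cheeger's inequality, which bounds
the spectral gap below by $\gamma^2/2$, now gives w.h.p.
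\begin{equation}
\sum_a\sum_{x\in a}k_x(f_x-f_a)^2\le\Lambda\,{\cal E}(f),\qquad
\Lambda=C\ln N, \label{poin}
\end{equation}
for all $f$. Here $f_a$ is the degree-weighted mean on module $a$, and
${\cal E}(f)=\sum_{\langle xy\rangle}w_{xy}(f_x-f_y)^2$. The logarithm
allows for the external stubs.

For $f=p_t(i,\cdot)/k$ and $\|f\|^2=\sum_xk_xf_x^2$, Eq.~(\ref{poin})
implies $\|f\|^2\le\Lambda{\cal E}+1/(\epsilon V)$. Since
$d\|f\|^2/dt=-2{\cal E}$, we have $\|f\|^2\le C/V$ at time $\tau/2$,
where $\tau=\Lambda\ln V\le C\ln^2N$. For general $f$, write
$f_a-f_b=(f_a-f_x)+(f_x-f_y)+(f_y-f_b)$, square, and sum over $m_e$
links $xy$ between $a$ and $b$. This gives
$m_e(f_a-f_b)^2\le C\Lambda{\cal E}$, so the whole network has a gap
$\lambda\ge cm_e/(\Lambda V)$. Reversibility and the Cauchy--Schwarz
inequality yield $|p_t(i,u)-\pi_u|\le C\pi_ue^{-\lambda(t-\tau)}$ for
$t\ge\tau$. These times contribute at most $C\Lambda k_u/m_e$ to
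Eq.~(\ref{occ}), a vector of $\ell^2$ norm $O(1/\ln N)$ by
Eq.~(\ref{me}). The term $\tau\pi$ is smaller still, because
$\pi_u\le N^{-\epsilon}$.

At short times we must exclude that the walker is funneled toward a
hub. Let $P$ be the transition matrix of the unweighted discrete walk,
and put $\eta=(\ln N)^{-10}$. We claim that for some $c_0>0$, w.h.p.,
\begin{equation}
P^j(i,u)\le Ck_{\min}^{-c_0j}+3\eta\qquad
\mbox{for all $i$, $u$ and $j\le\ln N$}. \label{funnel}
\end{equation}
Fix $i,u,j$. As in Ref.~\cite{bcs}, run many walks one after another
and pair the stubs only when they are used. We take
$n_w=\lceil(\ln N)^{22}\rceil$ walks of $j$ steps from $i$. Call a
pairing a {\it collision} if it lands on $u$ or on a visited vertex.
Each pairing does so with probability at most
$(jn_w+2)N^{-\epsilon}$. Hence more than $r=\lceil4/\epsilon\rceil$
collisions occur with probability below $N^{-3}$.

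Suppose that at most $r$ collisions have occurred, and that some
visited vertex still has a free stub, as it must if the network is
connected. The next walk can end at $u$ without a collision only if $u$
has been visited. In that case let $\Gamma$ be the smallest connected
explored subgraph containing $i$, $u$ and all explored cycles. It has
at most $r$ independent cycles, and only $i$ and $u$ can be end points.
Thus at most $2r$ of its vertices have degree above two in $\Gamma$,
and none has degree above $2r+2$. Until a collision, every stub leaving
$\Gamma$ leads into a tree, in which each step goes outward with
probability at least $2/3$.

A vertex of $\Gamma$ with no outgoing stub is one of these $2r$
branching vertices. The walk therefore leaves $\Gamma$ within $2r+1$
steps with probability at least $(2r+3)^{-2r-1}$. It then never returns
with probability at least $1/2$, and the length of a returning
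excursion has an exponential tail. So it is in $\Gamma$ at step $j$
with probability at most $Ce^{-cj}$. Being there also requires $j/2$
steps that fail to increase the distance from $\Gamma$, which has
probability at most $2^j[(2r+2)/k_{\min}]^{j/2}$. Using the first bound
for small $k_{\min}$ and the second for large $k_{\min}$, we get
$q=Ck_{\min}^{-c_0j}$.

By the Azuma--Hoeffding inequality, at most $r+n_w(q+\eta)$ walks end
at $u$, except with probability $2N^{-3}$. Given the network, their
number is binomial, and exceeds $n_w[P^j(i,u)-\eta]$ except with
probability $e^{-2\ln^2N}$. A union bound over $i,u,j$ proves
Eq.~(\ref{funnel}).

The jump chain $\tilde P$ of the weighted walk satisfies
$\tilde P\le P/\cos\delta$. Choose $\delta$ so that
$1/\cos\delta\le3^{c_0/2}$. Then Eq.~(\ref{funnel}) gives
\begin{equation}
\max_{i,u}\tilde P^j(i,u)\le C\big(k_{\min}^{-c_0j/2}+\eta^{1/2}\big)
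\end{equation}
up to the first $j$ with $3^{-c_0j}\le\eta$. The bound persists for
larger $j$, because the left side does not increase. Let $\mu_j(u)$ be
the mean time spent at $u$ before $\tau$ and after exactly $j$ jumps.
Mean holding times are at most 2. Hence
$\mu_j(u)\le2\tilde P^j(i,u)$ and
$\|\mu_j\|_1\le2\,{\rm Prob}[{\rm Poisson}(\tau)\ge j]$. From
$\|\mu\|_2^2\le\|\mu\|_1\|\mu\|_\infty$ we obtain
\begin{equation}
\sum_{j<J}\|\mu_j\|_1\le2J,\qquad
\sum_{j\ge J}\|\mu_j\|_2\le Ck_{\min}^{-c_0J/4}+C\tau\eta^{1/4}.
\end{equation}
The last term is $O(1/\sqrt{\ln N})$. The choices $J=0$ and
$J=\lceil2\ln\ln N/(c_0\ln k_{\min})\rceil$ show that the vector
(\ref{occ}) is $A$-spread.

Statement (I) now follows. By Eq.~(\ref{conc}), w.h.p. all
$|\theta_i|\le\delta/4$ for $K\ge CK_D$. Moreover
$\langle1-{\cal M}\rangle\le\sum_i\langle\theta_i^2\rangle/2N\le C/K^2$.
If $\phi(0)=0$, the deviation $\phi-\theta-\Omega t$ starts within
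$\delta/4$, and obeys a diffusion equation with conductances at least
$1/2$ while it stays there. The maximum principle keeps it there, so it
tends to a constant.

For the converse, Eq.~(\ref{lock}) requires $|\omega_i-\Omega|\le K$.
This settles the Gaussian case on every network, since the range of the
$\omega_i$ is of order $\sqrt{\ln N}$. For bounded degrees there are
$N/\ln N$ disjoint balls of radius $R=c\ln\ln N$, each with at most
$\sqrt{\ln N}$ vertices. W.h.p. one has all $\omega_i\ge1/2$ and
another has all $\omega_i\le-1/2$. In one of the two,
$\omega_i-\Omega$ has a fixed sign and modulus at least $1/2$. If all
phases lie in an arc shorter than $\pi/2$, Eq.~(\ref{lock}) is a linear
equation with conductances $\sin\Delta_e/\Delta_e\in(0,1]$. The
associated walk needs a mean time at least $R$ to leave the ball from
its center. The phases thus vary by at least $R/2K$, whence
$K\ge R/\pi$.

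We turn to the hierarchy, which we split at its cut vertices, as in
Ref.~\cite{dekker}. A {\it branch} of height $m\ge1$ consists of the
$5^m$ words with a given prefix $x_n\cdots x_{m+1}$, where
$x_{m+1}\ne0$ and $x_{m+2}=0$ (we set $x_{n+1}=0$). It is attached to
the rest by $4^m$ links, all ending at the hub $h$ obtained by zeroing
the last $m+1$ digits. Its {\it skeleton} consists of the words whose
last $m$ digits are $m-l$ nonzero digits followed by $l$ zeros,
$0\le l\le m$. We arrange them in a 4-ary tree, with level $l$ at depth
$m-l$. Each skeleton leaf is linked to its $m$ ancestors, to $h$ and to
its three siblings, and the skeleton has no other links. A skeleton hub
$y$ of level $l$ is the root of a copy $S_y$ of the hierarchy with
$l-1$ digits, attached through $y$ alone. For a leaf put $S_y=\{y\}$.
These sets partition the branch, and we write $y(u)=y$ for $u\in S_y$.
The four words $\cdots0x_1$ with $x_1\ne0$ form a branch of height
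zero, for which the upper bounds below are immediate. Every link lies
in a skeleton or joins one to its $h$.

Let $g(v,y)=g(y,v)$ be the potential at $y$ when a unit current enters
the skeleton at $v$ and $h$ is grounded. Equation~(\ref{lin}) gives
\begin{equation}
K\frac{\partial(\theta_v-\theta_h)}{\partial\omega_u}
=\rho_u-\pi_u\|\rho\|_1,\qquad\rho_u=k_u\,g(v,y(u)), \label{grad}
\end{equation}
with $\rho_u=0$ outside the branch. For all conductances in $[1/2,1]$,
\begin{equation}
g(v,v)\le C4^{-l}\ \mbox{ for a hub of level $l$},\qquad
g(v,y)\le\frac{C4^{-i}}{m-i+1}\ \mbox{ otherwise}, \label{green}
\end{equation}
where $i$ is the level of the lowest common ancestor of $v$ and $y$.

Indeed, $g(v,v)$ is the resistance from $v$ to $h$. A hub has $4^l$
link-disjoint paths of length two to $h$. A leaf has $m+1$
link-disjoint paths of length at most three: the direct link, and one
through each ancestor. This proves Eq.~(\ref{green}) for $y=v$. If
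$y\ne v$, we may assume by symmetry that $y$ lies in a subtree of level
$i-1$ that does not contain $v$. There $g(v,\cdot)$ is harmonic. Its
maximum $g_*$ over the subtree is attained at a leaf, since hubs are
averages of their leaves. This leaf has at least $m-i+2$ neighbors $z$
outside the subtree: its ancestors of levels $i,\dots,m$, the hub $h$,
and its siblings if $i=1$. Kirchhoff's law at the leaf gives
\[
\tfrac12(m-i+2)\,g_*\le\sum_zg(v,z)\le\sum_zg(z,z)\le C4^{-i},
\]
as claimed.

Next we count the large entries of $\rho$. Let
$p=\ln5/\ln4=1/(1-\alpha)$. The vertices $u$ with a given $i$ lie among
the $5^i$ words that share all but the last $i$ digits with $v$.
Skeleton leaves aside, the degree formulas show that at most
$C5^it^{-p}$ of these have degree above $t$. There are at most $4^i$
skeleton leaves among them. They have degree $m+4$, so that
$\rho_u\le C(i+4)4^{-i}\le C4^{-i/p}$, and over all $i$ at most
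$Ct^{-p}$ of them have $\rho_u>t$. The set $S_v$ also contributes at
most $Ct^{-p}$. Since $4^p=5$ and $p>1$,
\begin{equation}
\#\{u:\rho_u>t\}\le Ct^{-p}+C\sum_{i\le m}5^i\,[4^i(m-i+1)t]^{-p}
\le Ct^{-p}.
\end{equation}
The $j$th largest entry of $\rho$ is therefore at most
$Cj^{\alpha-1}$. Likewise, that of $\pi$ is at most
$CN^{-\alpha}j^{\alpha-1}$. Using $5^\alpha=5/4$ and $\alpha<1/2$, we
find
\begin{equation}
\|\rho\|_2\le C,\qquad\|\rho\|_1\le C(5/4)^m,\qquad
\|\pi\|_2\le C(4/5)^n. \label{norms}
\end{equation}
Both terms of Eq.~(\ref{grad}) thus have ordered entries
$O(j^{\alpha-1})$. The $n$ largest entries have $\ell^1$ norm
$O(n^\alpha)$, and the rest have $\ell^2$ norm $O(n^{\alpha-1/2})$. The
gradient is $n^\alpha$-spread. Hence each $K\Delta_e$ has bounded
moments, and by Eq.~(\ref{conc}) $\theta$ is w.h.p. a cohesive state
for all $K\ge CK_H$.

This state is unique. The cycles of the hierarchy are generated by
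triangles and squares through the hubs $h$. A cohesive state cannot
wind around such a cycle, so it lifts to real phases with all
$|\Delta_e|<\pi/2$. Two such solutions of Eq.~(\ref{lock}) satisfy
$\sum_e(\sin\Delta_e-\sin\Delta'_e)(\Delta_e-\Delta'_e)=0$, and so
differ by a constant. The state is continuous in $K$, so it is the one
followed when $K$ is lowered slowly from infinity.

To complete (II) for bounded frequencies, we use a cut
argument~\cite{sm}. Let $q_0={\rm Prob}(\omega\ge1/2)>0$, and take the
largest $m$ with $q_0^{5^m}\ge N^{-1/2}$, so that $5^m$ is of order
$n$. There are $4\cdot5^{n-m-2}$ disjoint branches of height $m$.
W.h.p. one has all $\omega_i\ge1/2$ and another has all
$\omega_i\le-1/2$. Summing Eq.~(\ref{lock}) over one of the two gives
$4^mK\ge5^m/2$, that is, $K\ge cn^\alpha$.

To find the order parameter, we follow the phase from the root to a
uniformly random vertex $x$. We may set $x_1=0$, which moves $x$ across
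at most one link. Read from the left, $x$ contains maximal runs of
$d_\nu+1$ nonzero digits, each followed by $z_\nu$ zeros. Apart from
the truncation at the end, these lengths are independent, with
\begin{equation}
{\rm Prob}(d)=\tfrac15(\tfrac45)^d\quad(d\ge0),\qquad
{\rm Prob}(z)=4\cdot5^{-z}\quad(z\ge1). \label{runs}
\end{equation}
The number of runs is thus $(4/25+o(1))n$ in probability. Run $\nu$
selects a branch of height $m_\nu$, and in its skeleton a hub $v_\nu$
of depth $d_\nu$ and level $l_\nu=m_\nu-d_\nu$. The next branch is
attached at $v_\nu$ and has height $m_{\nu+1}=l_\nu-z_\nu-1$.

From here on $g$ refers to unit conductances, for which it is explicit.
Let $v$ be a hub of level $l$ and depth $d$. Let $E_i$ average a
function on the leaves over each subtree of level $i$, with
$E_{m+1}=0$. If $\psi$ is the leaf potential, a hub of level $i$ has
potential $E_i\psi$, plus $4^{-l}$ if it is $v$. Sibling links carry no
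current. Hence $(m+1-\sum_{i=1}^mE_i)\psi=\chi$, where $\chi=4^{-l}$
below $v$ and $\chi=0$ elsewhere. The $E_i$ are nested projections, so
\begin{equation}
\psi=\sum_{i=l}^m\frac{(E_i-E_{i+1})\chi}{m+1-i}
=\frac{\chi}{d+1}+\sum_{t<d}\frac{E_{m-t}\chi}{(t+1)(t+2)}.
\end{equation}
Now $E_{m-t}\chi$ equals $4^{t-m}$ below the ancestor of $v$ at depth
$t$, and zero elsewhere. Therefore
\begin{equation}
4^mg(v,y)=\begin{cases}
4^tb_t,&y\mbox{ the ancestor of $v$ at depth }t<d,\\
4^ta_t,&y\mbox{ in a side subtree of that ancestor},\\
4^d(1+b_d),&y=v,\\
4^db_d,&y\mbox{ below }v.
\end{cases} \label{exact}
\end{equation}
We also need the sum of the absolute link currents. The links at $h$
contribute $\sum\psi=1$, and those at $v$ contribute 1. Each level
$i>l$ contributes $\sum|\psi-E_i\psi|\le2$, and the other links
nothing. The sum is at most $2(d+1)$.

The nonlinearity can now be estimated. Let $G$ be the unit-conductance
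Green function of the hierarchy grounded at $o$, and let $I_e$ be the
unit current from $x$ to $o$. Then $G(x,u)$ is the sum of
$g(v_\nu,y(u))$ over the selected branches that contain $u$, and
$\sum_e|I_e|\le2n$. Multiply the equation for $\theta_u$ by $G(x,u)$
and sum over $u$. This gives the identity
\begin{equation}
K(\theta_x-\theta_o)=Y_x-\Omega\sum_uk_uG(x,u)
+K\sum_eI_e[\Delta_e-s(\Delta_e)],
\end{equation}
where $Y_x=\sum_uk_uG(x,u)\omega_u$. Equation~(\ref{norms}) implies
\begin{equation}
\sum_uk_uG(x,u)\le C(5/4)^n, \label{trap}
\end{equation}
in agreement with the known trapping time~\cite{zhang}, and also
$\langle\Omega^4\rangle^{1/4}\le C(4/5)^n$. Together with the moment
bounds on $K\Delta_e$, these give
\begin{equation}
\big\langle[K(\theta_x-\theta_o)-Y_x]^4\big\rangle^{1/4}
\le C(1+n/K^2). \label{err}
\end{equation}

It remains to find the law of $Y_x=\sum_\nu Y^{(\nu)}$, where
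$Y^{(\nu)}=\sum_u\rho_u\omega_u$ is the drop across branch $\nu$. If
$y$ has level $l$, then $S_y$ contains $4\cdot5^{l-2-j}$ hubs of each
level $j\le l-2$. As $l\to\infty$ the leaves are negligible, and
\begin{equation}
\sum_{u\in S_y}k_u^2\simeq\frac{16}9\Big[16^l
+\sum_{j\le l-2}4\cdot5^{l-2-j}16^j\Big]\simeq\frac{20}{11}16^l.
\label{k2}
\end{equation}
The whole subtree of $y$ has $4/3$ times this weight, and each ancestor
of $v$ has three side subtrees. Equation~(\ref{exact}) then gives
${\rm Var}\,Y^{(\nu)}=\frac{20}{11}U(d_\nu)+o(1)$, with
\begin{equation}
U(d)=\sum_{t<d}\big(b_t^2+\tfrac14a_t^2\big)+(1+b_d)^2+\tfrac13b_d^2.
\end{equation}
The error vanishes as $l_\nu\to\infty$, uniformly in $d_\nu$. To see
this, fix the level $i\ge l_\nu$ of the common ancestor. By
Eq.~(\ref{green}), the skeleton hubs of level $j$ contribute
$O(4^{j-i})$ and the leaves $O(i^24^{-i})$. Levels $j\le l_\nu/2$ are
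thus negligible, and Eq.~(\ref{k2}) applies to the others.

The covariance of $Y^{(\nu)}$ with the sum of the earlier drops is
$4^{-m_\nu}X_\nu\sum_uk_u^2\,g(v_\nu,y(u))$, where
$X_\nu=4^{m_\nu}\sum_{\nu'<\nu}g(v_{\nu'},v_{\nu'})$. The sum over $u$
is the potential at $v_\nu$ when a current $k_u^2$ enters at each
vertex of the branch. All leaves then have the same potential, equal to
the total current divided by $4^{m_\nu}$. The hub $v_\nu$ exceeds it by
its own current divided by $4^{l_\nu}$. By Eq.~(\ref{k2}) the
covariance is $\frac{20}{11}X_\nu(\frac43+4^{-d_\nu})+o(1)$. The
$l_\nu$ are distinct, so
\begin{equation}
{\rm Var}\,Y_x=\frac{20}{11}\sum_\nu\Big[U(d_\nu)
+2X_\nu\big(\tfrac43+4^{-d_\nu}\big)\Big]+o(n).
\end{equation}
By Eq.~(\ref{exact}),
$X_{\nu+1}=4^{-z_\nu-1}(4^{-d_\nu}X_\nu+1+b_{d_\nu})$. This recursion
is a contraction, so the summands are bounded and have exponentially
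decaying correlations. Equation~(\ref{runs}) gives
$\langle4^{-d}\rangle=1/4$ and $\langle4^{-z-1}\rangle=1/19$. The
stationary mean is then
$\langle X\rangle=\frac4{75}(1+\langle b_d\rangle)$. Since $X_\nu$ is
independent of $d_\nu$, the law of large numbers yields
\begin{equation}
\frac{{\rm Var}\,Y_x}{n}\to\frac4{25}\cdot\frac{20}{11}
\Big[\langle U\rangle+\frac{19}6\langle X\rangle\Big]=\sigma^2
\end{equation}
in probability over $x$. Writing out the averages gives
Eq.~(\ref{sigma}). The sums of $b_t$, $b_t^2$ and $a_t^2$ with weight
$(4/5)^t$ are $2.199$, $1.508$ and $0.340$.

The coefficients of $Y_x$ are bounded, since
$k_uG(x,u)\le k_uG(u,u)\le C$ by Eq.~(\ref{green}). Lyapunov's central
limit theorem therefore applies. Two independent vertices $x,x'$ differ
w.h.p. within their first $\lceil\ln n\rceil$ digits. Discarding the
runs that start there changes $Y_x$ and $Y_{x'}$ by $O(\ln n)$ in root
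mean square, and what remains depends on disjoint sets of frequencies.
Thus $Y_x/\sqrt n$ and $Y_{x'}/\sqrt n$ tend to independent centered
Gaussians of variance $\sigma^2$.

If $K\ge c\sqrt n$, Eq.~(\ref{err}) transfers this limit to
$Z_x=K(\theta_x-\theta_o)/\sqrt n$, with bounded fourth moments. The
empirical distribution of the $Z_x$ then converges in probability to
that Gaussian, together with its variance. This proves Eq.~(\ref{law})
in this range. The second claim of (III) follows by expanding the
cosine in
${\cal M}^2=N^{-2}\sum_{x,x'}\cos[\sqrt n\,(Z_x-Z_{x'})/K]$.

If instead $K^2/n\to0$, fix $R>0$ and put $L=\lceil RK^2\rceil$. For
each word, find the highest position $j$ in $(L,L+K]$ that holds a
zero, and group the word with all those that share its digits
$x_n\cdots x_j$. The groups are disjoint and miss a fraction
$(4/5)^{\lfloor K\rfloor}\to0$ of the vertices. Each is a hierarchy
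with $j-1\simeq RK^2$ digits, attached only through its root.
Equation~(\ref{err}) used only the equations away from the root and the
moments of $\Delta_e$ and $\Omega$. It therefore holds in each group,
with $j-1$ in place of $n$. The mean order parameter of each group thus
tends to $e^{-\sigma^2R/2}$, uniformly over the groups. By the triangle
inequality, $\limsup\langle{\cal M}\rangle\le e^{-\sigma^2R/2}$. Since
$R$ is arbitrary, ${\cal M}\to0$. Passing to subsequences completes the
proof of (III).

These results bear on the spectral dimension $d_s$, defined by a
fraction $\sim\lambda^{d_s/2}$ of eigenvalues of the normalized
Laplacian below $\lambda$. For the same dynamics, the linear theory of
Ref.~\cite{millan} finds $d_s>4$ necessary for order. Its Eq.~(25) also
gives a size-independent phase variance whenever $d_s>4$. In the
hierarchy, the branches of height $m$ are disjoint and not linked to
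one another, and their indicator functions have Rayleigh quotients at
most $(4/5)^m$. So at least $4\cdot5^{n-m-2}$ eigenvalues are at most
$(4/5)^m$. Conversely, ground the $5^{n-m}$ hubs of level $m$ or more.
This leaves grounded hierarchies with $m$ digits, whose lowest
eigenvalue exceeds $c(4/5)^m$ by the row-sum bound (\ref{trap}). Their
additional links to grounded hubs add equally to the numerator and the
denominator of the Rayleigh quotient, and preserve this bound. So at
most $5^{n-m}$ eigenvalues lie below $c(4/5)^m$. Hence
$d_s=2/\alpha\approx14.4$, and yet the phase variance diverges as
$\sigma^2n/K^2$.

The hubs are responsible. The frequency of a hub pulls with weight
$k_u$, which is comparable to the number of links that tie its branch
to the rest. Without this weight, Eq.~(\ref{green}) would give
${\rm Var}\,Y^{(\nu)}=O((5/16)^{l_\nu})$, which is summable. With it,
each branch adds a random shift of order $1/K$, and the phase performs
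a random walk down the hierarchy.

In summary, we have proved the distinction between decentralized and
centralized modular networks for phase-locked states, and have found
its scaling laws. Decentralized networks are ordered uniformly in $N$
above the scale $K_D$. With bounded frequencies the hierarchy locks at
$K\sim(\ln N)^{2/d_s}$, but its cohesive state orders only at
$K\sim\sqrt{\ln N}$, following Eq.~(\ref{law}). Our arguments do not
reach states with drifting oscillators. They therefore leave open the
exponent $\beta\approx1$ reported in Ref.~\cite{oh} and, for Gaussian
frequencies, the couplings below $C\sqrt{\ln N}$. Nor do they exclude
other attractors, which can exist on sparse random graphs even for
identical oscillators~\cite{carvallo}. Finally, in the window
$K_H\ll K\ll\sqrt{\ln N}$ all link differences tend to zero while
${\cal M}$ vanishes. In a hub-dominated hierarchy, close agreement
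between all linked units is thus no guarantee of global synchrony.

\begin{thebibliography}{99}
\bibitem{rb} E. Ravasz and A.-L. Barab\'asi, Phys. Rev. E {\bf 67},
026112 (2003).
\bibitem{oh} E. Oh, K. Rho, H. Hong, and B. Kahng, {\it Modular
synchronization in complex networks}, arXiv:cond-mat/0408202.
\bibitem{skardal} P. S. Skardal and J. G. Restrepo, Phys. Rev. E
{\bf 85}, 016208 (2012).
\bibitem{villegas} P. Villegas, P. Moretti, and M. A. Mu\~noz, Sci.
Rep. {\bf 4}, 5990 (2014).
\bibitem{garl} D. Garlaschelli, F. den Hollander, J. M. Meylahn, and
B. Zeegers, arXiv:1703.02535.
\bibitem{hong} H. Hong, H. Park, and M. Y. Choi, Phys. Rev. E {\bf 72},
036217 (2005).
\bibitem{millan} A. P. Mill\'an, J. J. Torres, and G. Bianconi,
arXiv:1811.03069.
\bibitem{sarkar} M. Sarkar, T. Enss, and N. Defenu, arXiv:2401.00092.
\bibitem{chiba} H. Chiba and G. S. Medvedev, arXiv:1612.06493.
\bibitem{bram} J. Bramburger and M. Holzer, arXiv:2503.01589.
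\bibitem{sm} S. H. Strogatz and R. E. Mirollo, Physica D {\bf 31}, 143
(1988).
\bibitem{dekker} A. H. Dekker and R. Taylor, arXiv:1210.1273.
\bibitem{abdalla} P. Abdalla, A. S. Bandeira, M. Kassabov, V. Souza,
S. H. Strogatz, and A. Townsend, Adv. Math. {\bf 488}, 110773 (2026).
\bibitem{carvallo} C. Carvallo, P. Groisman, and D. Mitsche,
arXiv:2610.09135.
\bibitem{dorfler} F. D\"orfler, M. Chertkov, and F. Bullo, Proc. Natl.
Acad. Sci. USA {\bf 110}, 2005 (2013).
\bibitem{dario} A. Naddaf and T. Spencer, Commun. Math. Phys.
{\bf 183}, 55 (1997); P. Dario, M. Harel, and R. Peled, Probab. Theory
Relat. Fields {\bf 186}, 91 (2023).
\bibitem{ledoux} M. Ledoux, {\it The Concentration of Measure
Phenomenon} (AMS, Providence, 2001).
\bibitem{gms} C. Gkantsidis, M. Mihail, and A. Saberi, {\it Conductance
and congestion in power law graphs}, Proc. ACM SIGMETRICS (2003).
\bibitem{bcs} C. Bordenave, P. Caputo, and J. Salez, Probab. Theory
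Relat. Fields {\bf 170}, 933 (2018).
\bibitem{zhang} Z. Zhang {\it et al.}, arXiv:0908.4206.
\end{thebibliography}
\end{document}
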